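# Universality of the conformal anomaly in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conformal field theory in the sense of Segal represents the sewing of conformal cobordisms only up to an extension by lines. We classify the smooth $\mathbb R_+$-extensions in every dimension $n\ge2$, for oriented and for unoriented manifolds. Each is equivalent to the extension defined by a curvature polynomial of weight $n$ satisfying the Wess–Zumino condition, and this polynomial is unique up to a local counterterm. For unoriented manifolds, there is thus no anomaly in odd dimensions, and the central charges $a$ and $c$ are complete invariants in dimension four.

The algebraic classification of trace anomalies assumes that the anomaly is a local polynomial in the curvature. We derive this assumption from sewing. In place of the Virasoro algebra, which underlies the known results for surfaces, we use a local connection obtained by renormalization on small geodesic balls.

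## 1. Introduction

The purpose of this article is to explain why the breaking of conformal symmetry in quantum field theory is governed by finitely many central charges, whatever the dimension. In the functorial approach to *conformal field theory* (CFT), the anomaly is an *$\mathbb R_+$-extension of the sewing operation*. We prove that every smooth extension comes from a curvature polynomial, and we determine when two polynomials give equivalent extensions (Theorem 1.1).

For surfaces, Maibach & Peltola [MP26] recently proved that local smooth $\mathbb R_+$-extensions of the Segal moduli spaces are classified by one real number. This is a real counterpart of Segal's theorem on holomorphic one-dimensional modular functors [Seg04]. Both results rest on the Virasoro algebra, and [MP26] also uses conformal welding and pants decompositions. None of these is available for $n\ge3$, where even a closed manifold has infinitely many conformal moduli.

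What is known in higher dimensions is an algebraic classification, due to Bonora, Pasti & Bregola [BPB86], Deser & Schwimmer [DS93], and Boulanger [Bou07]. It starts from the hypothesis that the anomaly is the integral of a curvature polynomial. To our knowledge, sewing has not been shown to force this form in any dimension $n\ge3$.

### 1.1. Universal property of $\mathbb R_+$-extensions of conformal cobordisms

The amplitudes of a CFT are defined only up to scale. The theory therefore attaches a line to each conformal cobordism, and an isomorphism of lines to each sewing. The norms on these lines form an $\mathbb R_+$-extension (Definition 2.1). Two extensions are *equivalent* if they agree on closed manifolds, compatibly with sewing (Definition 2.2). This disregards only those lines that depend on the boundary alone, which can be absorbed into the state spaces (Remark 2.3).

Let $G=O(n)$ for unoriented manifolds and $G=SO(n)$ for oriented ones. A *natural scalar of weight $j$* is a $G$-invariant polynomial in the covariant derivatives $D^k\mathrm{Rm}$ of the curvature which is homogeneous of weight $j$, where $D^k\mathrm{Rm}$ has weight $k+2$. For a natural scalar $A$ of weight $n$, set
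$$
Q_A(\sigma,g)=\int_0^1\!\!\int_M\sigma\,A(e^{2t\sigma}g)\,dV_{e^{2t\sigma}g}\,dt .
$$
We call $A$ *consistent* if, on closed manifolds,
$$
Q_A(\sigma+\sigma',g)=Q_A(\sigma,g)+Q_A(\sigma',e^{2\sigma}g).\tag{1.1}
$$
Equivalently, the one-form $\sigma\mapsto\int\sigma A\,dV$ is closed on each conformal class. This is the Wess–Zumino condition. We call $A$ a *conformal gradient* if this one-form is the derivative of $\int I\,dV$ for a natural scalar $I$ of weight $n$. The quotient
$$
\mathcal A_n=\{\text{consistent natural scalars of weight }n\}\,/\,\{\text{conformal gradients}\}
$$
is a finite-dimensional vector space. Each consistent $A$ defines an extension $E_A$ (Section 2.3).

**Theorem 1.1 (Universality of $\mathbb R_+$-extensions).** *Let $n\ge2$, and consider either oriented or unoriented $n$-manifolds. Every smooth $\mathbb R_+$-extension is equivalent to $E_A$ for some consistent natural scalar $A$ of weight $n$. The extensions $E_A$ and $E_{A'}$ are equivalent if and only if $A-A'$ is a conformal gradient. Thus, smooth $\mathbb R_+$-extensions are classified by $\mathcal A_n$.*

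Write $K$, $\mathrm{Pf}$ and $\mathcal W$ for the Gaussian curvature, the Pfaffian and the Weyl tensor.

**Corollary 1.2 (Central charges).**

1. *Every smooth extension is trivial for unoriented manifolds of odd dimension, and for oriented manifolds of dimension three.*
2. *In dimension two, extensions are classified by the coefficient of $K$.*
3. *In dimension four, they are classified by the coefficients of $\mathrm{Pf}$ and $|\mathcal W|^2$ in the unoriented case, and of $\mathrm{Pf}$, $|\mathcal W^+|^2$ and $|\mathcal W^-|^2$ in the oriented case.*

For unoriented manifolds of any even dimension, Boulanger's solution of the Wess–Zumino condition [Bou07] states that $\mathcal A_n$ is spanned by the Pfaffian and the pointwise conformal invariants. These are the types A and B of [DS93]; see also the related theorem of Alexakis [Ale12]. We neither use nor reprove that result. Theorem 1.1 shows that it classifies all smooth anomalies compatible with sewing.

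For $n=2$, our statement parallels [MP26, Theorem 1.1], with germs of smooth metrics in place of analytic boundary parametrizations. The new content lies in $n\ge3$.

### 1.2. Locality from sewing

The main step is the construction of a connection on the extension, which plays the role of a stress-energy tensor.

**Theorem 1.3 (Locality from sewing).** *Every smooth $\mathbb R_+$-extension admits a local connection (Definition 3.2) whose curvature and Weyl variation are integrals of natural scalars of weight $n$.*

Sewing lets us transport a variation of the metric from a geodesic ball of radius $r$ to the unit ball, where we fix an arbitrary trivialization. Averaging over all balls gives a connection that is local up to distances of order $r$. It diverges as $r\to0$, but the divergences are curvature polynomials and can be subtracted. The argument is modelled on the small-scale expansions used for heat kernels [ABP73] and in perturbative renormalization [HW02].

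We then remove the curvature and the holonomy of this connection. For the curvature we use Gel'fand–Fuks cohomology, following Anderson [And84] and Ferreiro Pérez [FP06, FP18]. For the holonomy we use the theorem of Galatius, Madsen, Tillmann & Weiss [GMTW09]. That theorem also underlies the classification of invertible topological field theories by Freed & Hopkins [FH21]; see Grady & Pavlov [GP21] for geometric theories. Those works assume locality down to points, whereas we sew only along closed hypersurfaces.

### 1.3. Applications to conformal field theory

Theorem 1.1 attaches central charges to any CFT whose anomaly is smooth, without reference to a Lagrangian or a stress-energy tensor. It also answers in every dimension the question, raised for surfaces in [MP26], of which functionals can govern Weyl covariance.

**Corollary 1.4.** *Let $Q(\sigma,g)$ be a smooth real function, defined for compact Riemannian $n$-manifolds and functions $\sigma$ supported in the interior. Suppose that $Q$ is isometry invariant, satisfies (1.1), and adds up over the two pieces of a decomposition whenever $\sigma$ vanishes near the cut. Then, on closed manifolds,*
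$$
Q(\sigma,g)=Q_A(\sigma,g)+L(e^{2\sigma}g)-L(g),
$$
*where $A$ is consistent and $L$ is additive (Section 2.2). The class of $A$ in $\mathcal A_n$ is unique.*

For $n=2$ and $A=\frac{c}{12\pi}K$, the functional $Q_A$ is the Liouville action of central charge $c$.

**Remark 1.5.** Smoothness cannot be weakened to one derivative. For $n=4$, the functional $\int|\mathcal W|^2\log|\mathcal W|\,dV$ is of class $C^1$ and respects sewing. Under $g\mapsto e^{2\sigma}g$ it changes by $-2\int\sigma|\mathcal W|^2dV$. Equivalences of class $C^1$ would therefore not detect the coefficient of $|\mathcal W|^2$.

### Organization of this article

Section 2 contains the definitions. In Section 3, we construct the local connection and prove Theorem 1.3. Section 4 determines the closed natural one- and two-forms on the space of metrics. In Section 5, we make the connection flat and find a parallel section that respects sewing. Section 6 completes the proofs of Theorem 1.1 and its corollaries.

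## 2. $\mathbb R_+$-extensions of conformal cobordisms

We treat the two settings together. In the oriented one, all manifolds and frames are oriented and all maps preserve orientations. Manifolds have dimension $n$ unless stated otherwise, and may be disconnected. The interior of $M$ is denoted $M^\circ$. We identify $\mathbb R_+$ with $\mathbb R$ by the logarithm, so a *torsor* is an $\mathbb R$-torsor and tensor products are written as sums.

Smoothness is meant in the Frölicher sense, as in [MP26]: a function is smooth if it is smooth along every smooth finite-dimensional family of its arguments. Families of compactly supported objects must locally have a common compact support. Smooth linear functionals are bounded [KM97, Section 2], so they commute with integrals of smooth families.

### 2.1. Sewing isomorphisms

A *decomposition* of a compact manifold is an expression $M=M_1\cup M_2$, where $M_1$ and $M_2$ are compact submanifolds of codimension zero that meet exactly along a closed hypersurface $Y\subset M^\circ$. Disjoint unions are included as the case $Y=\emptyset$.

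**Definition 2.1.** A *smooth $\mathbb R_+$-extension* $E$ assigns a torsor $E(M,g)$ to each compact Riemannian manifold, possibly with boundary, together with the following isomorphisms of torsors:

- $\varphi_*\colon E(M,g)\to E(M',g')$ for each isometry $\varphi$;
- a *Weyl map* $w_\sigma\colon E(M,g)\to E(M,e^{2\sigma}g)$ for each $\sigma\in C_c^\infty(M^\circ)$;
- a *sewing isomorphism* $E(M_1,g)+E(M_2,g)\to E(M,g)$ for each decomposition.

We require three properties.

1. *Functoriality.* The maps $\varphi_*$ are functorial, $w_{\sigma+\sigma'}=w_\sigma w_{\sigma'}$, and Weyl maps and sewing commute with isometries.
2. *Sewing.* Sewing is symmetric, has $E(\emptyset)=\mathbb R$ as its unit, and is associative for decompositions into three pieces along disjoint hypersurfaces. If $\sigma$ vanishes near $Y$, sewing intertwines $w_{\sigma|M_1}+w_{\sigma|M_2}$ with $w_\sigma$.
3. *Smoothness.* Each $M$ comes with a section $S_M(g)\in E(M,g)$, with no invariance required. The real numbers comparing these sections under the three isomorphisms depend smoothly on $g$, $\varphi$ and $\sigma$.

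A section is *smooth* if it differs from $S_M$ by a smooth function.

The Weyl maps express that $E(M,g)$ depends only on the conformal class of $g$ and on its germ along $\partial M$. This germ plays the role of a boundary parametrization.

### 2.2. Exchange and equivalence

A *square* consists of four closed Riemannian manifolds
$$
M_{ij}=M_i^-\cup_YM_j^+,\qquad i,j\in\{0,1\},
$$
sewn from Riemannian pieces $M_0^-,M_1^-,M_0^+,M_1^+$ with boundary $Y$, such that all four contain the same two-sided Riemannian collar of $Y$. Cutting along $Y$ and sewing again gives the *exchange isomorphism*
$$
\xi\colon E(M_{00})+E(M_{11})\longrightarrow E(M_{01})+E(M_{10}).
$$
It does not change if $Y$ is replaced by a parallel copy $Y'$ inside the collar. Indeed, cut along both $Y$ and $Y'$. By associativity, the two maps differ by swapping the two copies of the strip between $Y$ and $Y'$, and for any torsor $T$ the swap on $T+T$ is the identity.

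**Definition 2.2.** An *equivalence* from $E$ to $E'$ is a family of isomorphisms $E(M,g)\to E'(M,g)$ for closed $M$, smooth in $g$, which commutes with isometries, Weyl maps, disjoint unions and exchange.

A smooth section over closed manifolds is *additive* if it is preserved by isometries, disjoint unions and exchange. In particular, a smooth isometry invariant function $L$ is additive if it adds up over disjoint unions and satisfies
$$
L(M_{00})+L(M_{11})=L(M_{01})+L(M_{10})
$$
for every square. Integrals of natural scalars are additive.

**Remark 2.3.** Suppose that $E$ and $E'$ are equivalent, and let $T=E'-E$. Fix a collar of $Y$ and a cap $M^+$. The equivalence trivializes $T(M_i^-)+T(M^+)$, so it identifies $T(M_0^-)$ with $T(M_1^-)$. Compatibility with exchange says that this identification does not depend on the cap. Hence, on manifolds with boundary, $E$ and $E'$ differ by a torsor that depends only on the collar of the boundary.

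### 2.3. Example: the extension of a consistent scalar

Let $A$ be consistent. Then (1.1) also holds on manifolds with boundary, for functions supported in the interior, because a neighborhood of the supports embeds isometrically in a closed manifold. Set $E_A(M,g)=\mathbb R$. Let isometries act trivially, let sewing be addition, and put
$$
w_\sigma(t)=t+Q_A(\sigma,g).
$$
The three properties of Definition 2.1 are immediate. For $n=2$, this is the construction of the real determinant line bundle in [MP26].

## 3. Local connections

Fix a smooth extension $E$. We first show that its infinitesimal variations are functorial under conformal embeddings (Section 3.1). We then expand at small scales (Section 3.2), construct the connection (Section 3.3), and prove Theorem 1.3 (Section 3.4).

### 3.1. Velocities and conformal embeddings

For a manifold $U$ without boundary, let $\Gamma(U)$ be the space of compactly supported symmetric 2-tensors. Let $M$ be compact, and consider a smooth path $S_M(g_t)+f(t)$ with $g_0=g$, where $g_t=g$ outside a fixed compact subset of $M^\circ$. Its *velocity* is $(\dot g_0,f'(0))$. Adding a smooth function to $S_M$ changes the second entry by a linear function of $\dot g_0$. The velocities therefore form a vector space $V(M,g)$, with an exact sequence
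$$
0\to\mathbb R\to V(M,g)\to\Gamma(M^\circ)\to0 .
$$

Let $N\subset M^\circ$ be a compact submanifold of codimension zero. Sewing with a constant element over the complementary piece gives a linear map $V(N,g)\to V(M,g)$ that is the identity on $\mathbb R$. These maps are transitive by associativity. For any Riemannian manifold $(U,g)$ without boundary, we define $V(U,g)$ as the direct limit over $N\subset U$. Then $V(M^\circ,g)=V(M,g)$. By associativity again, the derivative of a sewing isomorphism is the sum of the two maps $V(M_i^\circ,g)\to V(M^\circ,g)$.

**Lemma 3.1.** *An open embedding $\iota\colon(U,g)\to(U',g')$ with $\iota^*g'=e^{2\sigma}g$ induces a linear map $V(U,g)\to V(U',g')$, which is the identity on $\mathbb R$ and covers $h\mapsto\iota_*(e^{2\sigma}h)$. These maps are functorial and smooth in families.*

*Proof.* For isometric embeddings, this follows from the definition. It remains to define $w_\sigma\colon V(U,g)\to V(U,e^{2\sigma}g)$ for arbitrary $\sigma\in C^\infty(U)$.

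Let $v$ lie over $h$. Choose compact submanifolds $N,N'$ with $\operatorname{supp}h\subset N^\circ$ and $N\subset N'^\circ$, and choose $\chi\in C_c^\infty(N'^\circ)$ equal to one near $N$. Regard $v$ as an element of $V(N',g)$ and apply $w_{\chi\sigma}$. The result lies over $e^{2\sigma}h$, so it comes from a unique element of $V(N,e^{2\sigma}g)$. We define $w_\sigma v$ to be this element.

By property 2, a Weyl map supported in the interior of a submanifold commutes with the inclusion of that submanifold. Also, a Weyl map vanishing near $N$ acts trivially on velocities coming from $N$. Hence $w_\sigma v$ does not depend on the choices, commutes with isometric embeddings, and satisfies $w_{\sigma+\sigma'}=w_\sigma w_{\sigma'}$.

Smoothness follows from property 3. Indeed, by isotopy extension, a smooth family of embeddings of a compact manifold is locally a fixed embedding followed by a smooth family of compactly supported diffeomorphisms. ∎

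**Definition 3.2.**

1. A *local connection* is a linear splitting $\nabla_g\colon\Gamma(U)\to V(U,g)$ for every $(U,g)$, which is smooth in $g$ and commutes with isometric open embeddings.
2. For $s\in\{1,2\}$, a *local $s$-form* is a smooth real function $\omega(g;h_1,\dots,h_s)$, defined for every $(U,g)$, which is alternating and multilinear in $h_i\in\Gamma(U)$ and invariant under isometric open embeddings. For $s=2$, it must vanish when the two supports are disjoint.

We allow natural scalars to depend multilinearly on tensors $h_1,\dots,h_s$, giving $D^kh_i$ the weight $k$. Let $\mathcal F^s$ be the space of integrals of natural scalars of weight $n$ that are alternating in $s$ such tensors. For $s=0$, the integrals are taken over closed manifolds. The exterior derivative $d$ on the space of metrics maps $\mathcal F^s$ to $\mathcal F^{s+1}$. Elements of $\mathcal F^s$ are invariant under $(g,h_i)\mapsto(\lambda^2g,\lambda^2h_i)$ for constants $\lambda>0$.

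### 3.2. Expansions at small scales

Let $\mathbb B\subset\mathbb R^n$ be the closed unit ball. Equip the orthonormal frame bundle of $(U,g)$ with the measure $du$ given by $dV$ and the Haar probability measure of $G$. For a frame $u$ at $x$ and a small $r>0$, set
$$
e_{u,r}(y)=\exp_x(r\,uy),\qquad g_{u,r}=r^{-2}e_{u,r}^*g,\qquad h_{u,r}=r^{-2}e_{u,r}^*h .
$$
Thus $e_{u,r}$ is a conformal embedding of $(\mathbb B,g_{u,r})$. Below, $r$ is always small relative to a compact neighborhood of the supports involved.

**Lemma 3.3.** *Let $\Phi(\gamma;k_1,\dots,k_s)$, with $s\ge1$, be a smooth function of a metric $\gamma$ on $\mathbb B$ close to the Euclidean one and of symmetric 2-tensors $k_i$ on $\mathbb B$. Suppose that it is multilinear in the $k_i$. Then, for $h_i\in\Gamma(U)$,*
$$
r^{-n}\int\Phi\big(g_{u,r};(h_1)_{u,r},\dots,(h_s)_{u,r}\big)\,du=\sum_{j=0}^nr^{j-n}\phi_j+r\,\mathcal R(r).\tag{3.1}
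$$
*Here $\phi_j$ is the integral of a natural scalar of weight $j$ that depends only on $\Phi$, and $\mathcal R$ is smooth in $(r,g,h_1,\dots,h_s)$ up to $r=0$.*

*Proof.* Let $\bar g$ and $\bar h$ be the matrices of $g$ and $h$ in the normal coordinates given by $u$. Then $g_{u,r}(y)=\bar g(ry)$ and $h_{u,r}(y)=\bar h(ry)$, and these families are smooth through $r=0$.

Replace $\bar g$ and $\bar h$ by their Taylor polynomials of degree $n$. This changes the arguments of $\Phi$ by $r^{n+1}$ times a smooth family, so it changes $\Phi$ by $r^{n+1}$ times a smooth function. Now apply Taylor's formula to $\Phi$ on the finite-dimensional space of polynomial arguments. The coefficient of $r^j$ is a polynomial of weight $j$ in the Taylor coefficients of $\bar g$ and $\bar h$. These coefficients are universal polynomials in $D^k\mathrm{Rm}$ and $D^kh$. Averaging over the frames at $x$ gives a natural scalar. ∎

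Fix a smooth function $\rho\ge0$ on $[0,\infty)$ that equals one near zero and vanishes on $[\frac12,\infty)$. We use the continuous partition of unity
$$
p_{x,r}(z)=\frac{\rho(\operatorname{dist}(x,z)/r)}{\int\rho(\operatorname{dist}(x',z)/r)\,dV(x')},\qquad\int p_{x,r}\,dV(x)=1 .
$$
For $\gamma$ close to the Euclidean metric, let $p^\gamma$ be the function $p_{0,1/4}$ of $(\mathbb B,\gamma)$. By scaling,
$$
p_{x,r}\circ e_{u,4r}=(4r)^{-n}p^\gamma,\qquad\gamma=g_{u,4r}.\tag{3.2}
$$

**Lemma 3.4.** *Let $\omega$ be a local $s$-form. Suppose that for some function $\omega'$ and all constants $\lambda>0$,*
$$
\omega(\lambda^2g;\lambda^2h_1,\dots,\lambda^2h_s)=\omega(g;h_1,\dots,h_s)+\omega'(g;h_1,\dots,h_s)\log\lambda .
$$
*Then $\omega'=0$ and $\omega\in\mathcal F^s$.*

*Proof.* We treat $s=2$. The case $s=1$ is the same without the second tensor. Choose $\chi\in C_c^\infty(\mathbb B^\circ)$ equal to one on the ball of radius $\frac12$, and put $\Phi(\gamma;h,k)=\omega(\gamma;p^\gamma h,\chi k)$.

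Take $\lambda=1/(4r)$ and insert $h=\int p_{x,r}h\,dV(x)$ into $\omega(\lambda^2g;\lambda^2h,\lambda^2k)$. For each $x$, the condition on supports allows us to multiply $k$ by $\chi\circ e_{u,4r}^{-1}$. Moreover, $e_{u,4r}$ embeds $(\mathbb B^\circ,g_{u,4r})$ isometrically in $(U,\lambda^2g)$. Using (3.2), we obtain
$$
\omega(g;h,k)-\omega'(g;h,k)\log(4r)=(4r)^{-n}\int\Phi(g_{u,4r};h_{u,4r},k_{u,4r})\,du .
$$
By Lemma 3.3, the right-hand side is a polynomial in $1/r$ plus $O(r)$. Hence $\omega'=0$, and $\omega$ equals the constant term $\phi_n$. Antisymmetrizing the integrand of $\phi_n$ gives $\omega\in\mathcal F^2$. ∎

### 3.3. The renormalized connection

We call a local connection *admissible* if there is $\phi\in\mathcal F^1$ such that, for all constants $\lambda>0$,
$$
w_{\log\lambda}\nabla_gh=\nabla_{\lambda^2g}(\lambda^2h)+\phi(g;h)\log\lambda .\tag{3.3}
$$
Adding an element of $\mathcal F^1$ to $\nabla$ preserves admissibility.

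**Proposition 3.5.** *Every smooth extension has an admissible connection.*

*Proof.* The section $S_{\mathbb B}$ gives a splitting $k\mapsto(k,0)$ of $V(\mathbb B,\gamma)$ for every $\gamma$. Transport it by $e_{u,r}$, using Lemma 3.1. This gives a lift $\ell_{u,r}(h)\in V(U,g)$ of every $h$ supported in the open ball of radius $r$ around $x$. Define
$$
\nabla^r_gh=\int\ell_{u,r}(p_{x,r}h)\,du ,
$$
where $x$ is the base point of $u$. This is a lift of $h$, linear in $h$ and smooth in $(r,g)$. For small $r$, it commutes with isometric open embeddings. By construction,
$$
w_{\log\lambda}\nabla^r_gh=\nabla^{\lambda r}_{\lambda^2g}(\lambda^2h).\tag{3.4}
$$

All the $\nabla_g^rh$ lie over $h$, so $\partial_r\nabla_g^rh$ is a real number. For $t$ close to one, we have
$$
(\nabla_g^{tr}-\nabla_g^r)h=\int(\nabla_g^{tr}-\nabla_g^r)(p_{x,r}h)\,du .
$$
The integrand involves only the geometry of the ball of radius $4r$ around $x$, so we may compute it in $(\mathbb B,g_{u,4r})$. By (3.2) and (3.4),
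$$
r\partial_r\nabla_g^rh=(4r)^{-n}\int\Phi(g_{u,4r};h_{u,4r})\,du,\qquad\Phi(\gamma;k)=\partial_t\big|_{t=1}\nabla_\gamma^{t/4}(p^\gamma k).
$$
By Lemma 3.3, the right-hand side has an expansion of the form (3.1). In the notation of that expansion, define
$$
\nabla_gh=\lim_{r\to0}\Big(\nabla_g^rh-\sum_{j<n}\frac{r^{j-n}}{j-n}\,\phi_j(g;h)-\phi_n(g;h)\log r\Big).
$$
The $r$-derivative of the expression in brackets is $\mathcal R(r)$, which is smooth up to $r=0$. Hence the limit exists and is smooth in $g$. It commutes with isometric open embeddings because each term does. Finally, we have $\phi_j(\lambda^2g;\lambda^2h)=\lambda^{n-j}\phi_j(g;h)$, so (3.4) gives (3.3) with $\phi=\phi_n$. ∎

### 3.4. Curvature and Weyl variation

On a compact manifold $M$, a smooth section lets us write $\nabla_gh=(h,\theta_M(g;h))$. The *curvature* $F=d\theta_M$ does not depend on the section.

For $\sigma\in C_c^\infty(U)$, let $v_\sigma\in V(U,g)$ be the velocity of the path $t\mapsto w_{t\sigma}e$. Here $e\in E(N,g)$ is arbitrary, and $N$ contains the support of $\sigma$ in its interior. Weyl maps commute with each other and with sewing, so the maps of Lemma 3.1 preserve $v_\sigma$. The *Weyl variation* of $\nabla$ is the real number
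$$
\tau(g;\sigma)=v_\sigma-\nabla_g(2\sigma g).
$$

**Proposition 3.6.** *For an admissible connection, $F\in\mathcal F^2$, and there is a natural scalar $A$ of weight $n$ such that $\tau(g;\sigma)=\int\sigma A(g)\,dV$.*

*Proof.* Given a decomposition $M=M_1\cup M_2$, use the section over $M$ obtained by sewing $S_{M_1}$ and $S_{M_2}$. Since $\nabla$ is local,
$$
\theta_M(g;h_1+h_2)=\theta_{M_1}(g|_{M_1};h_1)+\theta_{M_2}(g|_{M_2};h_2),\qquad h_i\in\Gamma(M_i^\circ).\tag{3.5}
$$
Thus $F(g;h,k)$ may be computed on any compact submanifold containing both supports in its interior, and it vanishes if the supports are disjoint. So $F$ is a local 2-form.

On variations supported in a fixed $N$, the map $w_{\log\lambda}$ is the derivative of the bundle isomorphism $w_{\chi\log\lambda}$ from the proof of Lemma 3.1. Hence (3.3) gives
$$
F(\lambda^2g;\lambda^2h,\lambda^2k)=F(g;h,k)-d\phi(g;h,k)\log\lambda ,
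$$
and Lemma 3.4 shows that $F\in\mathcal F^2$.

Similarly, $h\mapsto\tau(g;\frac1{2n}\operatorname{tr}_gh)$ is a local 1-form, and (3.3) gives
$$
\tau(\lambda^2g;\sigma)=\tau(g;\sigma)+\phi(g;2\sigma g)\log\lambda .
$$
By Lemma 3.4, this 1-form belongs to $\mathcal F^1$. Set $h=2\sigma g$ and integrate by parts to obtain $A$. ∎

Propositions 3.5 and 3.6 prove Theorem 1.3.

## 4. Closed natural forms on the space of metrics

The result of this section is known in substance. The case of one-forms is due to Anderson [And84], and for two-forms see [FP06, FP18]. We include a proof of the version that we need.

Consider a family of metrics on $M$ parametrized by a manifold $\Sigma$. The vertical tangent bundle of $\Sigma\times M$ has a natural metric connection $\Theta$, which is the Levi-Civita connection along $M$ and $d+\frac12g^{-1}dg$ along $\Sigma$. In the oriented setting, a class $P\in H^{n+s}(BSO(n);\mathbb R)$ has a Chern–Weil form $P(\Theta)$. Its integral over $M$ defines a closed form $P_s\in\mathcal F^s$. For $s\in\{1,2\}$, such a class is a polynomial in the Pontryagin classes, and it vanishes unless $4$ divides $n+s$.

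**Proposition 4.1.** *Let $s\in\{1,2\}$, and let $\omega\in\mathcal F^s$ be closed. In the unoriented setting, $\omega=d\alpha$ for some $\alpha\in\mathcal F^{s-1}$. In the oriented setting, $\omega=d\alpha+P_s$ for some $\alpha\in\mathcal F^{s-1}$ and $P\in H^{n+s}(BSO(n);\mathbb R)$.*

*Proof.* Let $J\to U$ be the bundle of infinite jets of metrics, with horizontal and vertical differentials $d_H$ and $d_V$. Let $\Omega^{p,q}$ consist of the smooth forms of finite order on $J$, with values in the orientation line of $U$, that have horizontal degree $p$ and vertical degree $q$ and are invariant under open embeddings and constant rescalings of the metric.

In normal coordinates, such a form is a $G$-equivariant function of finitely many Taylor coefficients of $g$, multilinear in those of $h_1,\dots,h_q$. Combining a dilation with a rescaling shows that it is homogeneous of weight $p$. Being smooth, it is a polynomial. Thus integration maps $\Omega^{n,q}$ onto $\mathcal F^q$ and takes $d_V$ to $d$.

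*Step 1: For $q\ge1$, the sequence $0\to\Omega^{0,q}\to\dots\to\Omega^{n,q}\to\mathcal F^q\to0$ is exact.*

Filter by the total number $m$ of derivatives on $h_1,\dots,h_q$. The leading symbol of a form is a homogeneous polynomial of degree $m$ in covectors $\zeta_1,\dots,\zeta_q$. On symbols, $d_H$ acts as exterior multiplication by $\zeta=\zeta_1+\dots+\zeta_q$. The components of $\zeta$ form a regular sequence, so this Koszul complex is exact in degrees $p<n$. In degree $n$, its image consists of the symbols that vanish on $\zeta=0$.

If an element of $\Omega^{n,q}$ has integral zero, then its leading symbol vanishes on $\zeta=0$. To see this, test with $h_j=\chi(y)e^{it\zeta_j\cdot y}H_j$ in a chart, where $\zeta=0$ and the $H_j$ are constant. Let $t\to\infty$, and then concentrate $\chi$ at a point.

Consequently, the leading symbol of any cocycle has a preimage. By averaging over $G$ and the symmetric group, we can choose the preimage to be the symbol of an element of $\Omega^{p-1,q}$. Subtracting $d_H$ of this element lowers $m$. The claim follows by induction.

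*Step 2: In degrees at most $2n$, the cohomology of $(\Omega,d_H+d_V)$ is $H^*(BG;\mathbb R^{\rm or})$.* Here $\mathbb R^{\rm or}$ is the coefficient system given by the determinant.

Define $\pi_t\colon J\to J$, for $t\in[0,1]$, by replacing the matrix $\bar g(y)$ of the metric in normal coordinates with $\bar g(ty)$. This is a smooth homotopy that commutes with open embeddings and rescalings, so its homotopy operator preserves $\Omega$. It retracts $J$ onto the flat jets, which form the quotient by $G$ of the bundle of infinite jets of charts.

The invariant forms on the bundle of jets of charts are the continuous cochains of the Lie algebra $\mathfrak a_n$ of formal vector fields. Rescaling acts through the Euler field, which is diagonalizable on cochains and acts trivially on cohomology. Hence the cohomology of $\Omega$ is $H^*(\mathfrak a_n,SO(n))$ in the oriented setting. In the unoriented setting, it is the subspace on which a reflection acts by $-1$.

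By the theorem of Gel'fand and Fuks, $H^k(\mathfrak a_n)=0$ for $0<k\le2n$ [Fuk86, Section 2.2]. The spectral sequence
$$
H^*(BSO(n);\mathbb R)\otimes H^*(\mathfrak a_n)\Rightarrow H^*(\mathfrak a_n,SO(n))
$$
then shows that the Chern–Weil map is an isomorphism in degrees at most $2n$. This proves the claim. In the oriented setting, the classes are represented by the forms $P(\Theta)$.

The cohomology $H^*(BO(n);\mathbb R^{\rm or})$ is zero for odd $n$. For even $n$, it consists of the Euler class times Pontryagin polynomials. In both cases, it vanishes in degrees $n+1$ and $n+2$.

*Step 3: Descent.* Write $\omega=\int\omega_{n,s}$ with $\omega_{n,s}\in\Omega^{n,s}$. Since $d\omega=0$, Step 1 successively gives forms $\omega_{n-1,s+1},\dots,\omega_{0,n+s}$ whose sum with $\omega_{n,s}$ is closed under $d_H+d_V$. As $n+s\le2n$, Step 2 expresses this sum as $P(\Theta)+(d_H+d_V)\eta$, with $P=0$ in the unoriented setting. Integrating the component of bidegree $(n,s)$ gives the result, with $\alpha=\int\eta_{n,s-1}$. ∎

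## 5. Flat connections and the cobordism category

We now modify the connection until it has an additive parallel section. We remove the curvature in Section 5.1, and the holonomy in Sections 5.2 and 5.3.

### 5.1. Removing the curvature

We use two results on diffeomorphism groups.

- *Thurston's theorem* [Thu74, Ban97]. The group of compactly supported diffeomorphisms that are compactly isotopic to the identity is perfect, and so is its universal cover.
- *Ebert's theorem* [Ebe11]. Let $n$ be even, and let $P\ne0$ be a class of degree greater than $n$ in the rational, or equivalently real, cohomology of $BSO(n)$. Then, for some closed connected oriented $M$, the fiber integral of $P$ is nonzero in the cohomology of $B\mathrm{Diff}^+(M)$.

**Proposition 5.1.** *Every smooth extension has a flat admissible connection.*

*Proof.* Take an admissible connection. Its curvature is closed and lies in $\mathcal F^2$. By Proposition 4.1, subtracting an element of $\mathcal F^1$ makes the curvature zero in the unoriented setting, and equal to $P_2$ in the oriented one. It remains to show that $P=0$, and we may assume that $n$ is even.

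Let $M$ be closed and connected, and let $X=\tilde\Sigma\times_{\pi_1(\Sigma)}M$ be a flat oriented bundle over a closed oriented surface $\Sigma$. A fiberwise metric on $X$ is an equivariant smooth map from $\tilde\Sigma$ to the space of metrics on $M$. The pullback of $(E,\nabla)$ is equivariant, so it descends to a principal $\mathbb R$-bundle with connection on $\Sigma$. The curvature of such a bundle is exact. Therefore
$$
0=\int_\Sigma P_2=\langle P(T^{\rm vert}X),[X]\rangle .
$$

Let $\mathrm{Diff}^+(M)^\delta$ denote the group with the discrete topology. The homotopy fiber of $B\mathrm{Diff}^+(M)^\delta\to B\mathrm{Diff}^+(M)$ is connected, and its fundamental group is the universal cover of the identity component. By Thurston's theorem, the fiber has $H_1=0$, so the map is surjective on $H_2$. Thus flat bundles over surfaces represent all of $H_2(B\mathrm{Diff}^+(M))$, and the fiber integral of $P$ vanishes for every $M$. By Ebert's theorem, $P=0$. ∎

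### 5.2. The class of a flat connection

Let $\nabla$ be a flat local connection. For compact $(M,g)$, the metrics that equal $g$ near $\partial M$ form a convex set. The parallel sections over this set form a torsor $T(M)$.

Compactly supported diffeomorphisms of $M^\circ$ act on $T(M)$ by translations, hence through a homomorphism to $\mathbb R$. By Thurston's theorem, isotopic diffeomorphisms act in the same way. By (3.5), sewing induces associative isomorphisms $T(M_1)+T(M_2)\to T(M)$.

Let $\mathcal C$ be the embedded cobordism category of [GMTW09], without identities and restricted to null-bordant objects. Its objects are closed $(n-1)$-manifolds $Y\subset\mathbb R^\infty$, and we give the set of objects the discrete topology. Its morphisms are cobordisms $W\subset[0,t]\times\mathbb R^\infty$, with $t>0$, that are cylindrical near the ends. The morphism space is a disjoint union of spaces of embeddings of $W$, modulo diffeomorphisms that are the identity near $\partial W$.

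By [GMTW09], the classifying space $B\mathcal C$ is weakly equivalent to a component of $\Omega^{\infty-1}MTG$, where $MTG$ is the Thom spectrum of the negative of the tautological bundle over $BG$. Making the set of objects discrete does not change the homotopy type [ERW19, Section 5]. The Thom isomorphism gives
$$
\operatorname{Hom}(\pi_{k+1}B\mathcal C,\mathbb R)\cong H^{n+k}(BG;\mathbb R^{\rm or}),\qquad k\ge0 .
$$
The real cohomology of a connected infinite loop space of finite type is freely generated by the duals of its homotopy groups. Hence
$$
H^2(B\mathcal C;\mathbb R)\cong\Lambda^2H^1(B\mathcal C;\mathbb R)\oplus H^{n+1}(BG;\mathbb R^{\rm or}),\tag{5.1}
$$
where the first summand is spanned by cup products. The second summand vanishes unless we are in the oriented setting and $n$ is odd. In that case the first summand vanishes, because $H^n(BSO(n);\mathbb R)=0$.

Let $N_p$ be the space of $p$-tuples of composable morphisms. The double complex of singular cochains of the spaces $N_p$ computes $H^*(B\mathcal C;\mathbb R)$. Since $N_0$ is discrete, every singular 1-cocycle on $N_0$ is zero.

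Each morphism $W$ has an induced metric, whose germ along the boundary is determined by the source and the target. The torsors $T(W)$ therefore form a locally constant family over $N_1$, and sewing is locally constant over $N_2$. Choose elements $z(W)\in T(W)$, with no continuity. Comparing $z$ with its parallel transport along paths gives a 1-cochain $\alpha$ on $N_1$. Sewing gives a 0-cochain $\beta$ on $N_2$, defined by
$$
z(W)+z(W')=z(W\circ W')+\beta(W,W').
$$
Local constancy and associativity say that $(\alpha,\beta)$ is a cocycle of total degree two. Changing $z$ adds a coboundary. We denote the resulting class by $[\nabla]\in H^2(B\mathcal C;\mathbb R)$. It is additive under sums of extensions with connection.

**Lemma 5.2.** *If $[\nabla]$ is a linear combination of cup products, then $E$ has an additive parallel section over closed manifolds.*

*Proof.* As $N_0$ is discrete, a basis of $H^1(B\mathcal C;\mathbb R)$ is represented by locally constant functions $\lambda_1,\dots,\lambda_m$ on $N_1$ that are additive under composition. The class $[\nabla]$ is then represented by
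$$
b(W,W')=\sum_{k,l}b_{kl}\lambda_k(W)\lambda_l(W')
$$
for an antisymmetric matrix $(b_{kl})$. So $(\alpha,\beta-b)$ is a coboundary. The component on $N_0$ of any primitive is a singular 1-cocycle, hence zero. After changing $z$, we may therefore assume that $z$ is locally constant and that $\beta=b$.

All embeddings of a closed manifold $M$ in $\mathbb R^\infty$ are isotopic. Thus $z$ defines a parallel section $Z\in T(M)$ that is invariant under all diffeomorphisms.

We claim that $b=0$. For closed $M$ and $M'$, the composites $M\circ M'$ and $M'\circ M$ are two embeddings of $M\sqcup M'$. Sewing is symmetric, so $b(M,M')=b(M',M)$, and hence $b(M,M')=0$. It now suffices to show that the $\lambda_k$ are linearly independent on closed manifolds. Suppose that a linear combination $\lambda$ vanishes on them. For $W\colon\emptyset\to Y$, the number $\lambda(W)$ then depends only on $Y$, as one sees by composing with a fixed morphism $Y\to\emptyset$. This function of $Y$ has coboundary $\lambda$, so the combination is trivial. The claim follows.

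Thus $z$ respects composition. In particular, $Z$ respects disjoint unions. Given a square, embed its pieces as morphisms $\emptyset\to Y$ and $Y\to\emptyset$, with a common cylindrical collar. Then $z(M_{ij})=z(M_i^-)+z(M_j^+)$, so exchange preserves $Z$ for the induced metrics.

Join these metrics to the given ones by a straight segment, which consists of squares. Use a cutoff to write its derivative as $h+h'$, where $h$ vanishes near $Y$, and $h'$ is supported in the collar and vanishes near a parallel copy $Y'$. By (3.5), exchange is parallel in the direction $h$. It is also parallel in the direction $h'$, since it can be computed along $Y'$. Hence exchange preserves $Z$ for the given metrics as well. ∎

### 5.3. Chern–Simons terms

It remains to treat oriented manifolds of odd dimension. The next lemma says that a Chern–Simons invariant has no additive real lift. Its proof is a standard cutting and pasting argument; compare [KKNO73].

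**Lemma 5.3.** *In the oriented setting, let $P\in H^{n+1}(BSO(n);\mathbb R)$. If $P_1=dL$ for an additive function $L$, then $P=0$.*

*Proof.* We may assume that $n$ is odd. Let $X$ be an oriented $(n+1)$-dimensional cobordism from $M_0$ to $M_1$, with a metric that is a product near the boundary. Using the Pontryagin forms of this metric, set
$$
\nu(X)=\int_XP-L(M_1)+L(M_0).
$$
On a cylinder with metric $dt^2+g_t$, the Levi-Civita connection and $\Theta\oplus d$ agree near the ends, so their Pontryagin forms have the same integral. Thus $\nu$ vanishes on cylinders. It follows that $\nu$ does not depend on the metric, and that it is additive under composition.

An elementary cobordism of index $k$ is the union of a standard handle and a product $[0,1]\times M^+$, where $M^+$ is the complement of the attaching region. Give the handle a fixed metric that is a product near its side boundary, and give $[0,1]\times M^+$ a matching product metric. The form $P$ vanishes on the product part. The difference $L(M_1)-L(M_0)$ does not depend on $M^+$, because $L$ is additive. Hence $\nu$ has a value $\nu_k$ depending only on $k$.

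If $X$ is closed and has a Morse function with $m_k$ critical points of index $k$, then $\int_XP=\sum_km_k\nu_k$. Creating a pair of critical points of adjacent indices shows that $\nu_k+\nu_{k+1}=0$. Therefore $\int_XP=\nu_0\,\chi(X)$. Taking $X=S^{n+1}$ gives $\nu_0=0$. So $P$ vanishes on all closed oriented $(n+1)$-manifolds. Since Pontryagin numbers are linearly independent [Tho54], we conclude that $P=0$. ∎

**Proposition 5.4.** *Every smooth extension has an admissible connection with an additive parallel section over closed manifolds.*

*Proof.* Let $\nabla$ be flat and admissible, as in Proposition 5.1. By (5.1), Lemma 5.2 applies directly unless the manifolds are oriented and $n$ is odd.

In that case, for $P\in H^{n+1}(BSO(n);\mathbb R)$, let $\kappa(P)\in H^2(B\mathcal C;\mathbb R)$ be the class of the trivial extension with the flat connection $h\mapsto(h,P_1(h))$. The map $\kappa$ is linear. If $\kappa(P)=0$, then Lemma 5.2 gives an additive function $L$ with $dL=P_1$, so $P=0$ by Lemma 5.3. Thus $\kappa$ is injective. By (5.1), its source and target have the same dimension, so it is bijective.

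Choose $P$ with $\kappa(P)=[\nabla]$. Then $\nabla-P_1$ is flat and admissible, and its class is zero. Lemma 5.2 completes the proof. ∎

## 6. Proof of the universal property

*Proof of Theorem 1.1.* Let $\nabla$ and $Z$ be the connection and the section given by Proposition 5.4. Let $A$ be the natural scalar given by Proposition 3.6 for this connection. On a closed manifold, $Z$ is parallel, so
$$
\frac{d}{dt}\Big(w_{t\sigma}Z(g)-Z(e^{2t\sigma}g)\Big)=\tau(e^{2t\sigma}g;\sigma).
$$
Integrating over $t\in[0,1]$ gives
$$
w_\sigma Z(g)=Z(e^{2\sigma}g)+Q_A(\sigma,g).
$$
The identity $w_{\sigma+\sigma'}=w_{\sigma'}w_\sigma$ now implies (1.1), so $A$ is consistent. Since $Z$ is additive, the map $Z(g)+t\mapsto t$ is an equivalence from $E$ to $E_A$.

For the second assertion, note that an equivalence from $E_A$ to $E_{A'}$ is the same as a translation by an additive function $L$ satisfying
$$
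L(e^{2\sigma}g)-L(g)=Q_{A'-A}(\sigma,g).\tag{6.1}
$$
If $A'-A$ is the conformal gradient of $\int I\,dV$, we can take $L=\int I\,dV$.

Conversely, suppose that $L$ is additive and satisfies (6.1). We first extend $dL$ to a local 1-form. Given $(U,g)$ and $h\in\Gamma(U)$, choose a compact submanifold $N$ containing the support of $h$ in its interior. Embed a neighborhood of $N$ isometrically in a closed manifold, for instance in the double of a larger submanifold, and differentiate $L$ there in the direction $h$. The result does not depend on the closed manifold: any two choices form a square with the pieces $(N,g)$ and $(N,g+th)$. Passing to a larger submanifold shows that it does not depend on $N$ either.

For constant $\sigma$, equation (6.1) reads
$$
L(\lambda^2g)=L(g)+\log\lambda\int(A'-A)\,dV .
$$
Hence $dL$ satisfies the hypothesis of Lemma 3.4, and $dL\in\mathcal F^1$. Being closed, it has the form
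$$
dL=d\!\int I\,dV+P_1
$$
by Proposition 4.1, where $I$ is a natural scalar of weight $n$ and $P=0$ in the unoriented setting. In the oriented setting, $L-\int I\,dV$ is additive, so $P=0$ by Lemma 5.3. Evaluating at $h=2\sigma g$ and using (6.1), we see that $A'-A$ is the conformal gradient of $\int I\,dV$. ∎

*Proof of Corollary 1.2.* The element $-1\in O(n)$ acts on polynomials of weight $n$ by $(-1)^n$. So there are no nonzero natural scalars of odd weight $n$ in the unoriented setting. For oriented $n=3$, a scalar of weight three is linear in $D\mathrm{Ric}$. The only invariant contraction pairs the volume form with the symmetric indices of the Ricci tensor, and it vanishes.

For $n=2$, the scalars of weight two are the multiples of $K$. They are consistent, and their integrals are conformally invariant. So there are no nonzero conformal gradients.

For $n=4$, a basis of the scalars of weight four consists of $\mathrm{Pf}$, $|\mathcal W|^2$, $R^2$ and $\Delta R$, where $R$ is the scalar curvature. In the oriented setting, $|\mathcal W|^2$ is replaced by $|\mathcal W^+|^2$ and $|\mathcal W^-|^2$. The Weyl terms are consistent because their densities are conformally invariant. The Pfaffian is consistent because the conformal variation of its density is a multiple of the formally self-adjoint operator $\sigma\mapsto D_i\big((\mathrm{Ric}^{ij}-\frac12Rg^{ij})D_j\sigma\big)$.

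The conformal gradient of $\int R^2dV$ is a nonzero multiple of $\Delta R$, and the other basis elements have conformally invariant integrals. Thus the conformal gradients are exactly the multiples of $\Delta R$. Finally, taking $\sigma'$ constant in (1.1) shows that a consistent scalar has a conformally invariant integral. This excludes $R^2$. ∎

*Proof of Corollary 1.4.* The construction of Section 2.3, with $Q$ in place of $Q_A$, defines a smooth extension. An equivalence from $E_A$ to this extension is a translation by an additive function $L$ satisfying the stated identity. Theorem 1.1 gives its existence and the uniqueness of the class of $A$. ∎
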